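\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary derivation of the limiting distribution of
non-intersecting Brownian motions at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ Brownian paths that go from $p$ given points to $q$ given points
without meeting. Delvaux and Kuijlaars proved that at low temperature their
positions at a fixed time are distributed, as $n\to\infty$, according to the
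solution of a vector equilibrium problem on a bipartite graph. They used a
steepest descent analysis of a Riemann-Hilbert problem of size
$(p+q)\times(p+q)$. We give a short proof that works directly with the joint
density of the positions. Up to normalization, this density is at most the
weight of a Coulomb gas, and near the maximum of that weight it is at least one
quarter of it. Concavity then forces the paths to stay close to the maximum.
\end{abstract}

\section{Introduction}

The subject of this paper is the large $n$ behavior of $n$ Brownian motions on
the line that have given endpoints and are conditioned never to meet. If all
paths share one starting point and one ending point, then their positions at a
fixed time are rescaled eigenvalues of the Gaussian Unitary Ensemble
\cite{Dyson}, and the limit is a semicircle law. One starting point and several
ending points lead to the Gaussian ensemble with external source, which was
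analyzed by Riemann-Hilbert methods in \cite{ABK,BK}.

For general boundary data the limit is governed by a variational problem in
space and time. This comes from the large deviation theory of Guionnet and
Zeitouni \cite{Gui,GZ}; see also \cite{Huang}. For $p\geq2$ starting points and
$q\geq2$ ending points at low temperature, Delvaux and Kuijlaars \cite{DelKui}
found a description that involves a single time only. The paths form $p+q-1$
groups, indexed by the edges of a tree, and the distributions of the groups
minimize a logarithmic energy in which two groups repel if their edges are
adjacent. The proof in \cite{DelKui} starts from multiple orthogonal polynomials
of mixed type and their Riemann-Hilbert problem \cite{DaeKui}. It requires a
Riemann surface with $p+q$ sheets, a system of global and local lenses, and
global and local parametrices.

Our aim is to prove the theorem of Delvaux and Kuijlaars without any of these
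tools. The joint density of the positions contains two determinants. If each is
replaced by the product of its diagonal blocks, one obtains exactly the discrete
version of the energy in \cite{DelKui}. We show that this replacement can only
increase the determinants, and that it changes them by at most a factor $2$ when
the groups are in their expected places. These two bounds are all that is needed
about the Brownian motions.

\section{Statement of results}

\subsection{Assumptions}\label{sub:assumptions}

Fix real numbers $a_1>\cdots>a_p$ and $b_1>\cdots>b_q$, where $p,q\geq2$, and
put $r=p+q-1$. We number the paths $u=1,\ldots,n$ from top to bottom. Let $A_k$
be the set of paths that start at $a_k$, and $B_l$ the set of paths that end at
$b_l$. These sets consist of consecutive integers, and $n_{k,l}=|A_k\cap B_l|$
paths go from $a_k$ to $b_l$. As in \cite{DelKui}, we make two assumptions.
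\begin{itemize}
\item The limits $t_{k,l}=\lim_{n\to\infty}n_{k,l}/n$ exist.
\item The bipartite graph $G$ on $\{a_1,\ldots,a_p\}\sqcup\{b_1,\ldots,b_q\}$,
in which $a_k$ is joined to $b_l$ if $t_{k,l}>0$, is connected.
\end{itemize}

As $u$ increases, the labels $k$ and $l$ of path $u$ do not decrease, so the
pair $(k,l)$ takes at most $r$ values. On the other hand $G$ has at least $r$
edges, and each of them is used by some path once $n$ is large, which we assume
from now on. Hence $G$ has exactly $r$ edges and every path uses one of them. We
list the edges from top to bottom as $(a_{k(i)},b_{l(i)})$, $i=1,\ldots,r$. In
the step from $i$ to $i+1$ exactly one of $k(i)$ and $l(i)$ increases. We write
\[
C_i=A_{k(i)}\cap B_{l(i)},\qquad \tau_i=t_{k(i),l(i)}>0,\qquad
[u]=i\quad\text{if }u\in C_i .
\]

\subsection{Non-intersecting Brownian motions}

The Brownian motions run during the time interval $[0,1]$ with variance $T/n$
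per unit time, where $T>0$ is the temperature. Fix $t\in(0,1)$ and put
\[ s=Tt(1-t). \]
The vector $X=(X_1,\ldots,X_n)$ of positions at time $t$ lies in the chamber
$W=\{x\in\mathbb R^n\mid x_1>\cdots>x_n\}$. As usual, the model with coinciding
endpoints is defined as the limit of the model with distinct endpoints. By the
Karlin-McGregor formula \cite{KMcG}, in the confluent form of
\cite{DaeKui}, the density of $X$ on $W$ is then a constant multiple of
\begin{equation}\label{density}
\det\big(f_u(x_v)\big)_{u,v=1}^n\,\det\big(g_u(x_v)\big)_{u,v=1}^n\;
e^{-n\|x\|^2/(2s)} .
\end{equation}
Here $\|\cdot\|$ is the Euclidean norm, and $(f_u)_{u\in A_k}$ and
$(g_u)_{u\in B_l}$ are, respectively, the functions
\[
z^m e^{na_kz/(Tt)},\quad 0\leq m<|A_k|,\qquad\text{and}\qquad
z^m e^{nb_lz/(T(1-t))},\quad 0\leq m<|B_l| .
\]

\begin{theorem}\label{thm:main}
Under the assumptions of Section~\ref{sub:assumptions}, for each $t\in(0,1)$
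there is $T^*>0$ with the following property. If $0<T<T^*$, then the mean
distribution $\mathbb E\big[\frac1n\sum_{u}\delta_{X_u}\big]$ converges weakly to
$\mu_1+\cdots+\mu_r$, where $(\mu_1,\ldots,\mu_r)$ is the unique minimizer of the
vector equilibrium problem in Definition~\ref{def:problem}. The supports of the
$\mu_i$ are $p+q-1$ disjoint intervals $[\alpha_i,\beta_i]$, and each $\mu_i$ has
a density $\rho_i$.

Moreover, $\frac1n\sum_{u\in C_i}\delta_{X_u}\to\mu_i$ weakly for each $i$,
almost surely, under any coupling of the models for different $n$.
\end{theorem}

\begin{remark}
The first paragraph is the main theorem of \cite{DelKui} (Theorem~2.4 there).
The Riemann-Hilbert analysis in that paper also gives pointwise asymptotics for
the correlation kernel, and with them access to local statistics. Such
refinements go beyond the statement of the theorem, and we do not treat them.
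\end{remark}

\subsection{Equilibrium problem}

Let $I(\nu,\nu')=\iint\log\frac1{|x-y|}\,d\nu(x)\,d\nu'(y)$ and
$I(\nu)=I(\nu,\nu)$. The straight line from $a_{k(i)}$ to $b_{l(i)}$ is at time
$t$ in the point
\[ c_i=(1-t)a_{k(i)}+tb_{l(i)} , \]
and $c_1>\cdots>c_r$. Let $a_{i,j}$ be half the number of vertices common to the
edges $i$ and $j$. Thus $a_{i,i}=1$, while $a_{i,j}=1/2$ for adjacent edges and
$a_{i,j}=0$ otherwise.

\begin{definition}[\cite{DelKui}]\label{def:problem}
The vector equilibrium problem is to minimize
\begin{equation}\label{energy}
E(\nu)=\sum_{i,j=1}^r a_{i,j}I(\nu_i,\nu_j)
+\frac1{2s}\sum_{i=1}^r\int(x-c_i)^2\,d\nu_i(x)
\end{equation}
among all vectors $\nu=(\nu_1,\ldots,\nu_r)$ of positive measures on $\mathbb R$
with $\nu_i(\mathbb R)=\tau_i$.
\end{definition}

If some $\nu_i$ has infinite second moment then $E(\nu)=+\infty$ by convention.
Otherwise all terms lie in $(-\infty,+\infty]$. Terms and factors with
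$a_{i,j}=0$ are omitted throughout. We will use the disjoint intervals
\[
J_i=[c_i-\delta,c_i+\delta],\qquad \delta=\tfrac13\min_i\,(c_i-c_{i+1}),
\]
which do not depend on $T$ or $n$. The next theorem recovers Theorem~2.10 of
\cite{DelKui}.

\begin{theorem}\label{thm:equilibrium}
The following holds for all sufficiently small $T$.
\begin{itemize}
\item[\rm(a)] The energy $E$ has a unique minimizer $(\mu_1,\ldots,\mu_r)$.
\item[\rm(b)] Each $\mu_i$ has a continuous density $\rho_i$, and its support is
an interval $[\alpha_i,\beta_i]\subset J_i$.
\item[\rm(c)] The density $\rho_i$ is positive and real analytic on
$(\alpha_i,\beta_i)$, with square root zeros at $\alpha_i$ and $\beta_i$.
\end{itemize}
\end{theorem}

\subsection{About the proof of Theorem \ref{thm:main}}

\subsubsection{Coulomb gas}

The link between \eqref{density} and \eqref{energy} is the weight
\begin{equation}\label{Phi}
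\Phi(x)=\prod_{u<v}|x_u-x_v|^{2a_{[u],[v]}}\;
\prod_{u=1}^n e^{-n(x_u-c_{[u]})^2/(2s)},\qquad x\in\mathbb R^n .
\end{equation}
It is continuous and tends to zero at infinity, so it attains its maximum over
$\mathbb R^n$ at some point $x^*$. Since $\Phi$ is symmetric in the variables of
each $C_i$ and vanishes if two of them coincide, we can take $x_u^*$ strictly
decreasing along each $C_i$. We call the $x_u^*$ the \emph{Fekete points}. We
will show that their distribution tends to the minimizer of $E$, and that
$\|X-x^*\|^2=O(\log n)$ with probability at least $1-e^{-n}$.

\subsubsection{Comparison with earlier work}

Beyond basic analysis we quote two classical facts: the Karlin-McGregor formula
and the strict convexity of $I$. They are stated where they are used. No result
of \cite{DelKui} is assumed.

Several of the ingredients are well known. Coulomb gases with several species
were studied in \cite{Bloom,BLW,ESS}, and Lemma~\ref{lem:limit} follows the
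classical argument for Fekete points \cite{SaffTotik}, as extended to vectors of
measures in \cite[Section~3]{BLW}. The quadratic equation for the Cauchy
transform in Section~\ref{sub:structure} is the method of \cite{DKM}. From
\cite{DelKui} we take the ideas of splitting the energy over the vertices of $G$
and of excluding gaps by convexity of the effective external field. Concavity of
$\log\Phi$ on the chamber is a standard source of concentration for log-gases,
see e.g.\ \cite{ChaLeh}, and the ordered perturbation in Section~\ref{sec:proof}
comes from the usual large deviation lower bound \cite[Section~2.6]{AGZ}.

The results on Coulomb gases do not apply as they stand to \eqref{density}, which
is not of product form. What we add is the comparison in
Section~\ref{sec:comparison}. Its upper half is an instance of the
Hadamard-Fischer inequality for totally nonnegative matrices \cite{GK}, and its
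lower half uses a contour integral of the type in Hermite's interpolation
formula.

\subsection{Outline of the paper}

Section~\ref{sec:fekete} treats the Fekete points and proves
Theorem~\ref{thm:equilibrium}. Section~\ref{sec:comparison}, which is independent
of it, compares \eqref{density} with $\Phi$. The two are combined in
Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}.

\section{Fekete points and equilibrium measures}\label{sec:fekete}

In this section we locate the Fekete points and then pass to the limit.

\subsection{Location of the Fekete points}

\begin{lemma}\label{lem:location}
There is $T_1>0$, independent of $n$, such that for $T<T_1$ we have
$|x_u^*-c_{[u]}|<\delta/2$ for all $u$. In particular $x^*\in W$.
\end{lemma}

\begin{proof}
Choose $u$ for which $\eta=|x_u^*-c_{[u]}|$ is largest. All distances between
Fekete points are at most $D+2\eta$, where $D=c_1-c_r$. Moving $x_u^*$ to another
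point $y$ does not increase $\Phi$, so
\[
\frac n{2s}\big(\eta^2-(y-c_{[u]})^2\big)\leq
\sum_{v\neq u}2a_{[u],[v]}\log\frac{D+2\eta}{|y-x_v^*|}.
\]
We average this over $|y-c_{[u]}|\leq\varepsilon$, where $\varepsilon=\delta/4$.
The mean of $\log|y-x|$ over an interval of length $2\varepsilon$ is smallest
when $x$ is the midpoint, and it then equals $\log(\varepsilon/e)$. Hence
\[
\eta^2-\varepsilon^2\leq 4s\log\frac{e(D+2\eta)}{\varepsilon}.
\]
The quotient of $\eta^2-\varepsilon^2$ by the logarithm has a positive infimum
over $\eta\geq2\varepsilon$. So $\eta<2\varepsilon$ if $s$ is small enough.
\end{proof}

\subsection{Convergence to the minimizer}

For the rest of this section let $T<T_1$, and put
$\mu_i^{(n)}=\frac1n\sum_{u\in C_i}\delta_{x_u^*}$.

\begin{lemma}\label{lem:limit}
The energy $E$ has a unique minimizer $\mu$, and $\mu_i^{(n)}\to\mu_i$ weakly for
each $i$.
\end{lemma}

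\begin{proof}
By Lemma~\ref{lem:location} the measures $\mu_i^{(n)}$ live on a fixed compact
set. It therefore suffices to show that every subsequential limit $\mu$ minimizes
$E$, and that there is at most one minimizer. Note that $\mu_i$ has mass
$\tau_i$. We have
\begin{equation}\label{logPhi}
-\frac{\log\Phi(x)}{n^2}=\frac1{n^2}\sum_{u\neq v}a_{[u],[v]}\log\frac1{|x_u-x_v|}
+\frac1{2sn}\sum_u(x_u-c_{[u]})^2 .
\end{equation}
Let $E(\nu)<\infty$. If the $x_u$ are sampled independently from the probability
measures $\nu_{[u]}/\tau_{[u]}$, then the mean of \eqref{logPhi} tends to
$E(\nu)$, because $|C_i|/n\to\tau_i$. The value at $x^*$ is at most this mean.
Let $E_M$ be the functional \eqref{energy} with the continuous kernel
$\min(\log\frac1{|x-y|},M)$ in place of the logarithm. Adding the $n$ diagonal
terms to \eqref{logPhi}, we get
\[
E_M(\mu^{(n)})\leq-\frac{\log\Phi(x^*)}{n^2}+\frac Mn\leq E(\nu)+o(1).
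\]
We let $n\to\infty$ along the subsequence and then $M\to\infty$. Monotone
convergence gives $E(\mu)\leq E(\nu)$.

For uniqueness we use the strict convexity of $I$ \cite[Lemma~2.6.2]{AGZ}: if
$\sigma\neq\sigma'$ are positive measures on $\mathbb R$ of the same finite mass,
with finite second moments and finite energies, then
$I(\frac{\sigma+\sigma'}2)<\frac12(I(\sigma)+I(\sigma'))$. For a vertex $z$ of
$G$, let $\sigma_z$ be the sum of the $\nu_i$ over the edges at $z$. The double
sum in \eqref{energy} equals $\frac12\sum_zI(\sigma_z)$, and the other sum is
linear in $\nu$. So any two minimizers have the same measures $\sigma_z$. These
determine $\nu$. Indeed, $\nu_1+\cdots+\nu_i$ equals
$\sum_{k\leq k(i)}\sigma_{a_k}$ if $i=r$ or $k(i+1)>k(i)$, and it equals
$\sum_{l\leq l(i)}\sigma_{b_l}$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equilibrium}}\label{sub:structure}

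Part (a) is contained in Lemma~\ref{lem:limit}, and Lemma~\ref{lem:location}
gives $\supp(\mu_j)\subset[c_j-\delta/2,c_j+\delta/2]$ for all $j$.

(b) Fix $i$ and define
\[
F_j(z)=\int\frac{d\mu_j(x)}{z-x},\qquad
w(z)=\frac{z-c_i}{2s}-\sum_{j\neq i}a_{i,j}F_j(z),\qquad \xi=w-F_i .
\]
The function $w$ is analytic in the disk $U=\{|z-c_i|<\delta\}$. Since all
$a_{i,j}\geq0$, we see term by term that
\begin{equation}\label{monotone}
\Im\xi>0\ \text{ in the upper half-plane},\qquad
\xi'>0\ \text{ on }J_i\setminus\supp(\mu_i).
\end{equation}
Define $F_j^{(n)}$ and $w^{(n)}$ in the same way from the measures $\mu_j^{(n)}$.
The vanishing of the gradient of $\log\Phi$ at $x^*$ says that
\[
\frac1n\sum_{v\in C_i,\,v\neq u}\frac1{x_u^*-x_v^*}=w^{(n)}(x_u^*),
\qquad u\in C_i .
\]
By partial fractions it follows that for non-real $z$
\[
F_i^{(n)}(z)^2=\frac1{n^2}\sum_{u\in C_i}\frac1{(z-x_u^*)^2}
+2\int\frac{w^{(n)}(x)}{z-x}\,d\mu_i^{(n)}(x).
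\]
As $w^{(n)}\to w$ uniformly on $J_i$, we obtain
$F_i(z)^2=2\int\frac{w(x)}{z-x}\,d\mu_i(x)$. Equivalently,
\[
\xi(z)^2=H(z),\qquad\text{where}\quad
H(z)=w(z)^2-2\int\frac{w(z)-w(x)}{z-x}\,d\mu_i(x).
\]
The function $H$ is analytic in all of $U$ and real on $U\cap\mathbb R$. By
\eqref{monotone} we have $\Im\xi=\sqrt{(|H|-\Re H)/2}$ in the upper half of $U$,
and this is continuous up to the real line, where $w$ is real. The Stieltjes
inversion formula shows that $\mu_i$ has the continuous density
\begin{equation}\label{rho}
\rho_i(x)=\frac1\pi\sqrt{\max(-H(x),0)},\qquad x\in U\cap\mathbb R .
\end{equation}
Thus $H\leq0$ on $\supp(\mu_i)$ and $H\geq0$ on the rest of $U\cap\mathbb R$. If
the support had a gap, then $H$, and so $\xi$, would tend to zero at both ends of
the gap. This contradicts $\xi'>0$. Hence the support is an interval.

(c) Let $x_0\in[\alpha_i,\beta_i]$ be a zero of $H$, with
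$H(z)\sim C(z-x_0)^m$ and $C\neq0$. By \eqref{monotone}, $H=\xi^2$ takes no
positive value in the upper half of $U$. Following $\arg H$ along a small
half-circle around $x_0$, we see that this excludes $m\geq3$, and also $m=2$ with
$C<0$. The case $m=2$ with $C>0$ is excluded by \eqref{rho}, since $x_0$ is in the
support. So $m=1$. Then $H$ changes sign at $x_0$, so that $x_0$ is an endpoint.
Part (c) now follows from \eqref{rho}. \qed

\section{Comparison with the Coulomb gas}\label{sec:comparison}

For $x\in W$ we divide each determinant in \eqref{density} by the product of its
diagonal blocks:
\[
R_a(x)=\frac{\det(f_u(x_v))_{u,v=1}^n}{\prod_k\det(f_u(x_v))_{u,v\in A_k}},
\qquad
R_b(x)=\frac{\det(g_u(x_v))_{u,v=1}^n}{\prod_l\det(g_u(x_v))_{u,v\in B_l}}.
\]
The blocks are Vandermonde determinants. For instance,
\[
\det(f_u(x_v))_{u,v\in A_k}
=\pm\prod_{u,v\in A_k,\ u<v}(x_u-x_v)\;\prod_{u\in A_k}e^{na_kx_u/(Tt)}\neq0 .
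\]
In the product of all $p+q$ blocks, the factor $x_u-x_v$ occurs once if the paths
$u$ and $v$ start together, and once if they end together. So it occurs
$2a_{[u],[v]}$ times. Since also
$\frac{a_{k(i)}}{Tt}+\frac{b_{l(i)}}{T(1-t)}=\frac{c_i}s$, completing the square
shows that the density of $X$ is
\begin{equation}\label{factorization}
\frac1Z\,R_a(x)R_b(x)\Phi(x),\qquad x\in W,\qquad
Z=\int_WR_aR_b\Phi\,dx .
\end{equation}
We prove the next two lemmas for $R_a$. For $R_b$ one replaces $a_k$, $A_k$, $t$
by $b_l$, $B_l$, $1-t$.

\subsection{Upper bound: Dropping the interaction between blocks}

\begin{lemma}\label{lem:upper}
For every $T>0$ and $x\in W$ we have $0\leq R_a(x)\leq1$ and $0\leq R_b(x)\leq1$.
\end{lemma}

\begin{proof}
Start $n$ independent Brownian motions at a point $y\in W$, and let $P_t$ be
their transition density. The Karlin-McGregor formula \cite{KMcG} states that the
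law of the positions at time $t$, restricted to the event that no two paths have
met, has density $\det(P_t(y_u,x_v))_{u,v=1}^n$ on $W$. If we only forbid
meetings within each $A_k$, then the event becomes larger, and by independence
the density becomes the product of the diagonal blocks. Now $P_t(y,x)$ is
$e^{nyx/(Tt)}$ times positive functions of $x$ alone and of $y$ alone. Hence
\[
0\leq\det\big(e^{ny_ux_v/(Tt)}\big)_{u,v=1}^n
\leq\prod_k\det\big(e^{ny_ux_v/(Tt)}\big)_{u,v\in A_k}
\]
for almost all $x\in W$, and by continuity for all $x\in W$.

The quotient of the last two expressions is unchanged if the rows in each $A_k$
are replaced by their successive divided differences in the variables
$ny_u/(Tt)$. As $y_u\to a_k$ for $u\in A_k$, the new rows tend to
$x_v^me^{na_kx_v/(Tt)}/m!$ with $0\leq m<|A_k|$. So the quotient tends to
$R_a(x)$.
\end{proof}

\subsection{Lower bound: Separated blocks}

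\begin{lemma}\label{lem:lower}
There are $T_2>0$ and $n_0$ such that $R_a(x)\geq\frac12$ and
$R_b(x)\geq\frac12$ whenever $T<T_2$, $n\geq n_0$, and $x\in W$ satisfies
$x_u\in J_{[u]}$ for all $u$.
\end{lemma}

\begin{proof}
We will write $R_a=\det(I_n+K)$ and show that all eigenvalues of $K$ are
exponentially small.

\emph{Step 1: Contours.} The convex hulls $\Delta_k$ of the sets
$\bigcup_{i:\,k(i)=k}J_i$ are disjoint intervals, ordered from right to left.
Pick a point $d_k$ in the gap between $\Delta_{k+1}$ and $\Delta_k$, and put
$d_0=+\infty$, $d_p=-\infty$. Let $\gamma_k$ be a counterclockwise circle around
$\Delta_k$ in the strip $d_k<\Re z<d_{k-1}$. Choose real affine functions
$\varphi_k$ of slope $a_k/t$ such that
\[
\varphi_k(z)-\varphi_{k+1}(z)=\frac{a_k-a_{k+1}}t\,(z-d_k),\qquad 1\leq k<p .
\]
In the $k$th strip, the real part of $\varphi_h-\varphi_{h+1}$ is negative for
$h<k$ and positive for $h\geq k$. So there is $\kappa>0$ with
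$\Re(\varphi_h-\varphi_k)\leq-\kappa$ on $\gamma_k$ for all $h\neq k$. Take
$L\geq1$ such that all distances from a point of $\bigcup_k\gamma_k$ to a point
of $\bigcup_k\Delta_k$ lie in $[1/L,L]$. None of these choices depends on $T$,
$n$ or $x$. Define
\[
\omega_k(z)=e^{n\varphi_k(z)/T}\prod_{u\in A_k}(z-x_u).
\]
For $T<\kappa/\log(2L)$ and $h\neq k$ we then have
\begin{equation}\label{small}
\left|\frac{\omega_h(z)}{\omega_k(z)}\right|
\leq L^{|A_h|+|A_k|}e^{-n\kappa/T}\leq2^{-n},\qquad z\in\gamma_k .
\end{equation}

\emph{Step 2: Change of basis.} The ratio $R_a$ is unchanged if
$(f_u)_{u\in A_h}$ is replaced by another basis of its span. We take the Lagrange
basis $\omega_h(z)/(z-x_u)$, $u\in A_h$. The $k$th diagonal block then becomes
the diagonal matrix with entries $\omega_k'(x_v)$, $v\in A_k$. Dividing each
column by its diagonal entry, we find $R_a=\det(I_n+K)$, where for $u\in A_h$ and
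$v\in A_k$
\[
K_{u,v}=\frac{\omega_h(x_v)}{(x_v-x_u)\,\omega_k'(x_v)}\quad\text{if }h\neq k,
\qquad K_{u,v}=0\quad\text{if }h=k .
\]

\emph{Step 3: Eigenvalues.} Let $\theta K=\lambda\theta$ for a row vector
$\theta\neq0$, and put $\psi_h(z)=\sum_{u\in A_h}\theta_u/(z-x_u)$. The
eigenvalue equation reads
\[
\lambda\theta_v=\sum_{h\neq k}\psi_h(x_v)\frac{\omega_h(x_v)}{\omega_k'(x_v)},
\qquad v\in A_k .
\]
We divide by $z-x_v$ and sum over $v\in A_k$. For $z$ outside $\gamma_k$, the
residue theorem gives
\begin{equation}\label{cauchy}
\lambda\psi_k(z)=\sum_{h\neq k}\frac1{2\pi{\rm i}}\oint_{\gamma_k}
\psi_h(\zeta)\,\frac{\omega_h(\zeta)}{\omega_k(\zeta)}\,\frac{d\zeta}{z-\zeta}.
\end{equation}
Let $M$ be the maximum of $|\psi_h|$ on $\gamma_k$ over all pairs $h\neq k$. Then
$M>0$, since some $\psi_h$ is a non-zero rational function. We apply
\eqref{cauchy} for each $k$, with $z$ on the circles other than $\gamma_k$, and
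use \eqref{small}. This yields $|\lambda|M\leq C2^{-n}M$, where $C$ depends only
on the circles. So all $n$ eigenvalues of $K$ have modulus at most $C2^{-n}$.
Since $R_a\geq0$, we conclude that for large $n$
\[
R_a=|\det(I_n+K)|\geq(1-C2^{-n})^n\geq\tfrac12 . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $T<T^*=\min(T_1,T_2)$ and let $n$ be large. We estimate the numerator and the
denominator of \eqref{factorization} in terms of $\Phi(x^*)$.

On the convex set $W$, the function $\log\Phi(x)+\frac n{2s}\|x-x^*\|^2$ is an
affine function plus a non-negative combination of the functions
$\log(x_u-x_v)$, $u<v$. So it is concave. Its gradient vanishes at $x^*$, which
lies in $W$ by Lemma~\ref{lem:location}. Together with Lemma~\ref{lem:upper} this
gives
\begin{equation}\label{upper}
R_a(x)R_b(x)\Phi(x)\leq\Phi(x)\leq\Phi(x^*)\,e^{-n\|x-x^*\|^2/(2s)},
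\qquad x\in W .
\end{equation}

Next consider the points $x=x^*+y$ with $\frac1n>y_1>\cdots>y_n>0$. They fill a
set of volume $n^{-n}/n!\geq n^{-2n}$. They lie in $W$ and satisfy
$x_u\in J_{[u]}$, so Lemma~\ref{lem:lower} applies to them. In passing from $x^*$
to $x$, every difference $x_u-x_v$ with $u<v$ increases, and each
$(x_u-c_{[u]})^2$ increases by at most $2\delta/n$. Hence
$\Phi(x)\geq e^{-n\delta/s}\Phi(x^*)$, and
\begin{equation}\label{lower}
Z\geq\tfrac14\,n^{-2n}e^{-n\delta/s}\,\Phi(x^*).
\end{equation}

If $\|x-x^*\|^2>8s\log n$, then the exponential in \eqref{upper} is at most
$n^{-2n}e^{-n\|x-x^*\|^2/(4s)}$. We integrate this Gaussian over $\mathbb R^n$ and
use \eqref{lower} to obtain, for large $n$,
\begin{equation}\label{concentration}
\mathbb P\big(\|X-x^*\|^2>8s\log n\big)
\leq4e^{n\delta/s}\Big(\frac{4\pi s}n\Big)^{n/2}\leq e^{-n}.
\end{equation}
By the Borel-Cantelli lemma, $\|X-x^*\|/\sqrt n\to0$ almost surely. For every
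function $f$ with Lipschitz constant $1$, the Cauchy-Schwarz inequality gives
\[
\bigg|\frac1n\sum_{u\in C_i}f(X_u)-\int f\,d\mu_i^{(n)}\bigg|
\leq\frac{\|X-x^*\|}{\sqrt n}.
\]
Lemma~\ref{lem:limit} now shows that $\frac1n\sum_{u\in C_i}\delta_{X_u}\to\mu_i$
weakly, almost surely. We sum over $i$ and take expectations. By bounded
convergence, the mean distribution of the positions tends to
$\mu_1+\cdots+\mu_r$. The statements on supports and densities were proved for
$T<T_1$ in Section~\ref{sub:structure}, so Theorem~\ref{thm:main} follows. \qed

\end{document}
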